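\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{asB}{Assumption (Br)}
\newtheorem*{asN}{Assumption (NBr)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\newcommand{\Pe}{\operatorname{Pe}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Dynamics of sedimenting suspensions]{Dynamics of sedimenting suspensions and the\\failure of screening at the interparticle scale}
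\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caflisch and Luke predicted that the velocity variance of a settling suspension grows linearly with the size of the tank. Experiments report instead that it saturates at a length proportional to the interparticle distance. Hyperuniform ensembles are known to screen the divergence, and the question is whether the motion of the particles produces such ensembles. We study rigid spheres with full multibody hydrodynamic interactions in a periodic tank, at small volume fraction $\lambda$, uniformly in the size of the tank. For Brownian spheres, we prove that in every steady state that does not segregate, the velocity fluctuations, measured in $L^p$ for any $p>2$, exceed the experimental law by a negative power of $\lambda$. We also prove that hyperuniform initial data do not remain screened at that scale. For non-Brownian spheres with exact lubrication, we prove that a well-mixed suspension stays well mixed over logarithmically long times, unless it clusters or settles faster than an isolated sphere.

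\bigskip\noindent{\sc MSC-class:} 76T20; 76D07; 35Q70; 82C31; 60G55.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
According to Caflisch and Luke~\cite{CL}, a well-mixed suspension of heavy spheres in a Stokes fluid has a velocity variance proportional to the size of the tank. Duerinckx and Gloria~\cite{DG} proved the corresponding upper bound for the multibody problem. They also proved that the variance stays bounded when the positions are hyperuniform in a suitable sense. In their theory the law of the positions is an input, and they point out the alternative that this leaves. Either settling particles develop long-range order, or the Stokes model lacks an effect that is present in experiments.

To decide, one has to follow the law of the positions in time, at fixed volume fraction and in an arbitrarily large tank. We do this for small volume fractions. We find that the model does not create order at the scale where screening is observed. The proofs rest on three ideas.
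\begin{enumerate}[\quad$\bullet$]
\item \emph{Entropy per particle.} Rigid spheres do not preserve the uniform law, and the total entropy that they produce is extensive. However, screening at a given length has a positive cost per particle. It thus suffices to show that the production per particle is small.
\item \emph{Isolated particles.} A variational formula shows that the velocity of an isolated particle is almost divergence-free in its own position, however the other particles are arranged far away. As a result, we never need to describe the motion of clusters.
\item \emph{Mollified entropy.} Without Brownian motion, lubrication forces prevent us from controlling the Jacobian of the flow. We blur all positions and prove an approximate Liouville theorem for the blurred law. The large-scale flow drops out because it has few degrees of freedom per particle.
\end{enumerate}

\subsection{Review of the physics literature}
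Let $\lambda$ be the volume fraction and $V_S$ the speed of an isolated sphere. Koch and Shaqfeh~\cite{KS} argued that three-body encounters screen the interactions at a distance of $\lambda^{-1}$ radii, leaving fluctuations of order $V_S$. Experiments show a much stronger screening. Segr\`e, Herbolzheimer, and Chaikin~\cite{SHC} found a correlation length of some twenty interparticle distances, and the law
\begin{equation}\label{SHC}
\text{velocity fluctuations}~\simeq~\lambda^{1/3}\,V_S .
\end{equation}
Bulk mechanisms for screening were proposed in~\cite{LRFB,TA}. On the other hand, Ladd~\cite{Ladd} saw no screening in simulations of periodic tanks, and other explanations invoke walls~\cite{Brenner} or stratification~\cite{Mucha}. We refer to~\cite{GH} for a survey.

\subsection{Discussion of the model}
We take the mean interparticle distance, the viscosity, and the net weight of a particle as units. The tank $Q_L=(\R/L\mathbb Z)^3$ thus contains $N=L^3$ balls $B_i=B_a(x_i)$, gravity is a unit vector $e$, and
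\[\lambda=\tfrac{4\pi}3a^3,\qquad V_S=\tfrac1{6\pi a}.\]
In these units the right-hand side of~\eqref{SHC} is of order one. We write $X=(x_i)_i$ and $x_{ij}=x_i-x_j$, and we set
\[\Omega_\delta=\{X\in Q_L^N:|x_{ij}|>2(1+\delta)a~\text{ for all }i\ne j\},\qquad0\le\delta\le1.\]
Let $\Hc$ be the space of divergence-free fields in $H^1(Q_L)^3$ with zero mean, with the norm $\|\nabla\cdot\|_{L^2}$. Let $\Hc_X$ be the subspace of fields that are rigid in each $B_i$. Forces $F=(F_i)_i$ generate the flow $u_F\in\Hc_X$ defined by
\begin{equation}\label{stokes}
\int_{Q_L}\nabla u_F:\nabla\psi=\sum_iF_i\cdot\psi(x_i)\qquad\text{for all }\psi\in\Hc_X .
\end{equation}
The mobility matrix is given by $(M(X)F)_i=u_F(x_i)$. It is symmetric, positive definite, and smooth on $\Omega_0$. With $\ee=(e,\ldots,e)$, we set
\[u=u_\ee,\qquad V=M\ee,\qquad U_i=V_i-V_Se.\]
Up to units and a factor $1-\lambda$, this is the Stokes problem with backflow of~\cite{DG}.

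Non-Brownian particles follow the equation
\begin{equation}\label{ode}
\dot X=V(X)\qquad\text{in }\Omega_0 .
\end{equation}
The law of Brownian particles at P\'eclet number $\Pe$ solves the Smoluchowski equation~\cite{Bat},
\begin{equation}\label{FP}
\partial_tf=\Div\big(M(\tfrac a\Pe\nabla f-f\ee)\big)\qquad\text{in }\Omega_\delta,
\end{equation}
with no flux at the boundary. In~\eqref{FP} we fix $\delta>0$, which is the hardcore condition of~\cite{DG}.

\subsection{Informal statement of the results}
For~\eqref{FP} with $\Pe\le\lambda^{-c}$, every steady state that does not segregate into dense regions satisfies
\[\|V_1-V_Se\|_{L^p}~\gtrsim~\lambda^{1/3}V_S\,\min\{L,\lambda^{-c}\}^{1/2},\qquad p>2,\]
where $c=c(p)>0$. Unless this norm is very large, the same bound holds for the standard deviation. The Caflisch--Luke growth therefore persists far beyond the interparticle distance, and~\eqref{SHC} fails in the limit $L\uparrow\infty$ at each fixed small~$\lambda$. A version for transients requires no assumption on segregation. For~\eqref{ode}, we show that hindered settling and the absence of clustering are incompatible with screening over a power of $|\log\lambda|$ mixing times.

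\subsection{Relation to previous works}
The rigorous theory of homogeneous suspensions~\cite{Gloria,DG,HH,DG26} is static. The works on the dynamics~\cite{JO,Hofer,Mech,HS} concern macroscopic densities, for separated particles and a volume fraction that vanishes as $N\uparrow\infty$. We know of no earlier result on the statistics generated by~\eqref{ode} or~\eqref{FP} at fixed volume fraction.

Several of our tools are classical. The use of entropy per particle to constrain steady states goes back to Holley~\cite{Holley} and Fritz~\cite{Fritz}. Our lower bounds on variances are of Cram\'er--Rao type. Section~\ref{sec:NB} adapts the commutator argument of DiPerna and Lions~\cite{DL} to a phase space of unbounded dimension, with a logarithmic gain reminiscent of~\cite{CDL}. A link between hyperuniformity and entropy production was recently observed for other models in~\cite{CAM}.

\subsection*{Notation}
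\begin{enumerate}[$\bullet$]
\item Densities on $Q_L^N$ are taken with respect to the uniform probability measure. The entropy and the Fisher information per particle are $H(f)=\frac1N\int f\log f\ge0$ and $I(f)=\frac1N\int|\nabla f|^2/f$.
\item For a random family $Z=(Z_i)_i$ we set $\langle Z\rangle=\E[\frac1N\sum_iZ_i]$ and $\|Z\|_q=\langle|Z|^q\rangle^{1/q}$. The dual exponent of $q$ is $q'$.
\item We write $\Nc_R(x)$ for the number of centers in $B_R(x)$, and
\[r_i=1\wedge\min_{j\ne i}|x_{ij}|,\qquad n_i=\sum_j\exp(-|x_{ij}|),\qquad\Lambda_i=n_i+\sum_{j\ne i:\,|x_{ij}|\le1}|x_{ij}|^{-1}.\]
\item We denote by $\mu$ and $\mu_i$ the uniform probability measures on $\partial B_a$ and $\partial B_i$. The action of a distribution $\mathsf t$ on $\psi$ is $\mathsf t[\psi]$, and $\D\psi$ is the symmetrized gradient.
\item We fix a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.
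\item The letter $c$ denotes positive exponents that depend only on $p$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $p$, $\delta$, and $K$, but never on $a$, $L$, $T$, or $\Pe$.
\end{enumerate}

\section{Main results}

\subsection{Assumptions}
Throughout we fix $2<p<3$. For a well-mixed suspension, these are exponents for which close pairs contribute only $O(1)$ to $\|U\|_p$ and $\|\Lambda\|_p$.

\begin{asB}
We have $0<\delta\le1$ and $0<\Pe<\infty$. The initial datum $f_0\in L^2(\Omega_\delta)$ is a symmetric probability density, and $f$ is the weak solution of~\eqref{FP}.
\end{asB}

Weak solutions belong to $C_tL^2\cap L^2_{t,\rm loc}H^1$ and are tested with $H^1(\Omega_\delta)$. They exist and are unique by Lions' theorem, and they remain symmetric probability densities. Under (Br), given $T>0$, the symbols $\E$ and $\Pm$ refer to a uniform time $t\in[0,T]$ and a configuration $X$ with law $f_t$. We set
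\[\Sigma_p=\|V-V_Se\|_p,\qquad\sigma^2=\fint_0^T\operatorname{Var}_{f_t}[e\cdot V_1]\,dt,\qquad\Ic=\fint_0^TI(f_t)\,dt .\]

\begin{asN}
The initial configuration is uniformly distributed in $\Omega_0$. The solution of~\eqref{ode} exists almost surely on $[0,T]$, and for some $K\ge1$ we have, at every time $t\in[0,T]$,
\[\E[e\cdot V_1]\le V_S+K,\qquad\E[\Lambda_1^p]\le K .\]
\end{asN}

The first inequality holds whenever settling is hindered. The second says that the particles do not cluster. Neither constrains the velocity fluctuations at large scales.

\subsection{Brownian suspensions}

\begin{theor}[Brownian dynamics]\label{th1}
There exist $c_0=c_0(p)\in(0,1)$ and $C=C(p,\delta)$ with the following property. Assume {\rm(Br)}, and let $L\ge C$, $T>0$, and $\e$ satisfy
\[a+\frac{H(f_0)}T+\Pm\big[n_1>a^{-c_0}\big]\le\e\le\frac1C,\qquad\Pe\le\e^{-c_0}.\]
\begin{enumerate}[(i)]
\item If $\Sigma_p\le\e^{-c_0}$, then $\Ic\le C\e^{c_0}$ and $\sigma^2\ge\frac1C\min\{L,\e^{-c_0}\}$.
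\item In all cases, $\Sigma_p^2\ge\frac1C\min\{L,\e^{-c_0}\}$.
\end{enumerate}
\end{theor}

\begin{cor}[Steady states and transients]\label{cor}
There is $c_1=c_1(p)>0$ such that the following holds under {\rm(Br)}, for $a$ small enough and $L\ge C$.
\begin{enumerate}[(i)]
\item Let $f$ be a steady state, or more generally let $T\ge H(f_0)/a$. If $\Pe\le a^{-c_1}$ and $\E[n_1]\le a^{-c_1}$, then
\[\Sigma_p^2\gtrsim\min\{L,a^{-c_1}\}.\]
If moreover $\Sigma_p\le a^{-c_1}$, then $\sigma^2$ satisfies the same lower bound.
\item If $H(f_0)\le K$, $\Pe\le K$, and $C(p,\delta,K)\le T\le|\log a|^{1/2}$, then
\[\Sigma_p^2\gtrsim\min\{L,T^{c_1}\}.\]
\end{enumerate}
\end{cor}

The condition on $\E[n_1]$ in~(i) only excludes segregation. It follows from a bound on the $L^1$ norm of the pair correlation function, as in assumption (Mix) of~\cite{DG}. Part~(ii) assumes nothing at positive times. It applies to the model hyperuniform ensembles of~\cite{DG}, namely lattices whose points are moved independently in $B_{1/4}$ with a bounded density and then relabelled at random. Indeed, these have $f_0\le C^NN^N/N!$, hence $H(f_0)\lesssim1$.

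\subsection{Non-Brownian suspensions}
Let $\eta_1,\ldots,\eta_N$ be independent centered Gaussian vectors with covariance $h^2\Id$, independent of $X$. We denote by $f_t^h$ the density of the blurred configuration $Y=X(t)+\eta$.

\begin{theor}[Non-Brownian dynamics]\label{th2}
There exist $c_0=c_0(p)>0$ and $a_0=a_0(p,K)>0$ with the following property. Assume {\rm(NBr)} with $a\le a_0$, $L\ge1/a$, and $1\le T\le|\log a|^{c_0}$. Then, for all $t\in[0,T]$ and $h\ge a^{c_0}$,
\[H(f_t^h)\le|\log a|^{-c_0},\qquad\E\fint_{Q_L}|u(t)|^2\ge|\log a|^{c_0}.\]
\end{theor}

\subsection{Limitations}
We do not prove that the variance diverges as $L\uparrow\infty$ at fixed~$\lambda$. Our exponents are small, and screening at the much larger Koch--Shaqfeh length remains possible. Theorem~\ref{th2} is an incompatibility result, since we do not prove that the two bounds in (NBr) propagate in time. Finally, Corollary~\ref{cor}(i) cannot extend to $\Pe=\infty$, because a cubic lattice then settles without any fluctuation.

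\subsection{Heuristic proof}
For point particles, $V_i$ is a constant plus a sum of Stokeslets centered at the other particles. It is divergence-free in $x_i$, so no entropy is produced. For spheres, entropy is produced mainly in close encounters, which are rare when $a\ll1$. In a steady state, this production balances the Fisher information. Now, if the density fluctuations are Gaussian with structure factor $S$, the Fisher information per particle is of order $\int|\omega|^2(1-S)^2S^{-1}d\omega$. Suppressing them beyond a length $\xi$ therefore costs at least $\xi^{-5}$, and $\xi$ must be large. The difficulty is to implement this for a law about which nothing is known a priori.

\section{Preliminaries}

\subsection{Rigid test functions}
Given $\delta\in(0,1]$, set $B_j^+=B_{(1+\delta)a}(x_j)$. We call $j$ \emph{separated} if $|x_{jl}|\ge2(1+\delta)a$ for all $l\ne j$.

\begin{lem}\label{lem:rigid}
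For a divergence-free field $\psi$, there is a divergence-free field $E_j\psi\in H^1_0(B_j^+)^3$, depending linearly on $\D\psi|_{B_j}$, such that
\[\|\nabla E_j\psi\|_{L^2}\lesssim\|\D\psi\|_{L^2(B_j)}\]
and such that $\psi-E_j\psi$ is rigid in $B_j$, with value $\mu_j[\psi]$ at $x_j$. If $\psi\in\Hc$ and its support meets only separated particles, then
\begin{equation}\label{test}
\int\nabla u_F:\nabla\psi=\sum_jF_j\cdot\mu_j[\psi]+\sum_j\int_{B_j^+}\nabla u_F:\nabla E_j\psi .
\end{equation}
\end{lem}

\begin{proof}
Subtract from $\psi$ the rigid motion with the same mean on $\partial B_j$ and the same mean vorticity in $B_j$. Apply Korn's inequality to the difference, and extend it by means of the Bogovskii operator~\cite[Chapter~III]{Galdi}. The bound is invariant under scaling. A compactly supported divergence-free field has zero mean, so we may test~\eqref{stokes} with $\psi-\sum_jE_j\psi$. This gives~\eqref{test}.
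\end{proof}

\subsection{Stokeslets}
The Stokeslet is $G=\frac1{8\pi}(\triangle\Id-\nabla^2)|x|$. It is homogeneous of degree $-1$ and satisfies $e\cdot G(x)e\ge\frac1{8\pi|x|}$. By Stokes' law, $\mu*G=V_S\Id$ on $B_a$. By scaling, the periodic Stokeslet $G_L$ satisfies $|\nabla^mG_L|\lesssim|x|^{-1-m}$, and $|\nabla(G_L-G)|\lesssim L^{-2}$ on $B_{L/4}$.

We also use the truncated kernels
\[G^\varrho=\tfrac1{8\pi}(\triangle\Id-\nabla^2)\big(\zeta(|x|/\varrho)|x|\big).\]
They are even, symmetric, and divergence-free. They are supported in $B_\varrho$, equal $G$ on $B_{\varrho/2}$, and satisfy $|\nabla^mG^\varrho|\lesssim|x|^{-1-m}$. Moreover $\frac1{8\pi}\triangle^2(\zeta(|x|/\varrho)|x|)=\theta_\varrho-\delta_0$, where $\theta_\varrho=\varrho^{-3}\theta(\cdot/\varrho)$ for some $\theta\in C^\infty_c(\R^3)$ supported in $\overline{B_1}$. Hence, for divergence-free $\psi$ and $\xi\in\R^3$,
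\begin{equation}\label{mean}
\int\nabla\psi:\nabla\big((\mu*G^\varrho)(\cdot-x)\xi\big)=\xi\cdot\big(\mu*\psi-\mu*\theta_\varrho*\psi\big)(x).
\end{equation}

\subsection{Counting}
Divide $Q_L$ into equal cubes $Q$ with side in $[1,2]$, and let $m_Q$ be the number of centers in $Q$. For $q\ge1$ we have $\sum_Qm_Q^{1+q}\lesssim\sum_in_i^q$. By the inequalities of H\"older and Young, for all $R\ge1$ and all $z$,
\begin{equation}\label{count}
\sum_i\big(R^{-3}\Nc_R(x_i+z)\big)^q+\int_{Q_L}\big(R^{-3}\Nc_R\big)^{1+q}\lesssim\sum_in_i^q .
\end{equation}

\section{Brownian suspensions}

\subsection{Structure of the proof}
We write $s=\nabla f/f$, so that $\Ic=\langle|s|^2\rangle$. The first ingredient is deterministic. It says that isolated particles respond to displacements like point particles. Given $r\in[10a,1]$, set
\begin{gather*}
\phi_i=a^3+a^3\sum_{l\ne i}\big(|x_{il}|^{-4}+|x_{il}|^{-6}\big),\qquad d_i=a^{-1/2}+\|\nabla u\|_{L^2(B_{r/2}(x_i))},\\
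\Ec_i=\phi_i+ar^{-4}d_i .
\end{gather*}

\begin{prop}[Sensitivity]\label{prop:sens}
Let $X\in\Omega_\delta$. If $r_i\ge r$, then $|\nabla_i\cdot V_i|\lesssim\Ec_i$. If moreover $j\ne i$ and $r_j\ge r$, then
\[\big|\nabla_j(e\cdot V_i)-\nabla(e\cdot G_Le)(x_{ji})\big|\lesssim\Ec_i+\Ec_j .\]
\end{prop}

The second ingredient is a Hardy inequality that is compatible with the hardcore constraint.

\begin{prop}[Close pairs]\label{prop:hardy}
If $k\ge1$, $r\le\frac1{10}$, and $ak/r^2$ is small enough, then
\[\Pm[r_1\le2r,\ n_1\le2k]\lesssim k^3r^2(1+\Ic).\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th1}]
Since $\Sigma_p\ge\sigma$, part~(ii) follows from~(i). Set $A=\e^{-c_0}$, so that $\Pe\le A$ and $\Sigma_p\le A$. Let
\[\gamma=\tfrac12-\tfrac1p,\qquad r=a^{1/20},\qquad k=r^{-\gamma/3}.\]
We take $c_0\le\gamma/60$, so that $\Pm[n_1>k]\le\e$. The exponents $c$ below do not depend on~$c_0$, which is fixed at the end.

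\step1 Entropy balance.\\
Given $F$, choose a divergence-free field $\psi$ supported in $\bigcup_iB_i^+$, equal to $F_i$ on $B_i$, with $\|\nabla\psi\|_{L^2}^2\lesssim a|F|^2$. Testing~\eqref{stokes} with $\psi$ gives $F\cdot MF\gtrsim|F|^2/a$. Since $\Omega_\delta$ is invariant under simultaneous translations, we also have $\int\sum_i\nabla_if=0$. We test~\eqref{FP} with $\log(f+\kappa)$ and let $\kappa\downarrow0$. This yields, for all $t$,
\begin{equation}\label{entropy}
H(f_t)+\frac1{C\Pe}\int_0^tI(f_\tau)\,d\tau\le H(f_0)+\frac1N\int_0^t\!\!\int_{\Omega_\delta}f\,s\cdot U .
\end{equation}
By Young's inequality, we deduce the rough bounds
\begin{equation}\label{rough}
\Ic\lesssim\Pe\frac{H(f_0)}T+\Pe^2\Sigma_p^2\lesssim A^4,\qquad\sup_{t\le T}H(f_t)\le H(f_0)+CT\Pe\Sigma_p^2 .
\end{equation}

\step2 The Fisher information is small.\\
Define the Lipschitz cut-off functions
\[\chi_i=\big(1-\zeta(\tfrac{r_i}{2r})\big)\,\zeta(\tfrac{n_i}{2k}),\qquad|\nabla\chi|_i=\sum_j|\nabla_j\chi_i|.\]
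Then $\chi_i=0$ if $r_i\le r$ or $n_i\ge2k$, and $\chi_i=1$ if $r_i\ge2r$ and $n_i\le k$. Since $\sum_j|\nabla_jn_i|\le2n_i$, we have
\[|\nabla\chi|_i\lesssim r^{-1}\mathbf1_{r_i\le2r,\,n_i\le2k}+\mathbf1_{n_i>k}.\]
We apply Proposition~\ref{prop:hardy} and~\eqref{rough}, and we use $\frac2{p'}-1=2\gamma$. This gives
\begin{equation}\label{cut}
\Pm[\chi_1\ne1]+\big\||\nabla\chi|\big\|_{p'}\lesssim A^4k^3r^{2\gamma}+\e^{1/2}\lesssim A^4\e^c .
\end{equation}

Next we estimate $\langle\chi\Ec\rangle$. We split the sum defining $\phi_i$ at distance $1$, and use~\eqref{count} on dyadic shells. As $n_i\lesssim a^{-3}$, we find
\[\langle\chi\phi\rangle\lesssim a^3r^{-6}k+a^3\langle n\rangle\lesssim a^3r^{-6}k+\e .\]
The balls $B_{r/2}(x_i)$ with $\chi_i\ne0$ are disjoint, and $\|\nabla u\|_{L^2}^2=\sum_ie\cdot V_i$. Hence $\langle\chi d^2\rangle\lesssim A/a$, and therefore
\begin{equation}\label{Ebound}
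\langle\chi\Ec\rangle\lesssim A\e^c .
\end{equation}

The function $\chi_i$ vanishes when particle $i$ is near a contact. We may thus integrate by parts in $x_i$ without boundary terms, and Proposition~\ref{prop:sens} gives
\[|\langle s\cdot\chi U\rangle|\lesssim\big\||\nabla\chi|\big\|_{p'}\Sigma_p+\langle\chi\Ec\rangle .\]
For the remaining particles, H\"older's inequality gives
\[|\langle s\cdot(1-\chi)U\rangle|\le\Ic^{1/2}\,\Sigma_p\,\Pm[\chi_1\ne1]^\gamma .\]
We insert these two bounds into~\eqref{entropy} and absorb $\Ic^{1/2}$. With~\eqref{cut} and~\eqref{Ebound}, we obtain $\Ic\lesssim A^8\e^c$. Setting $b=1-\chi+|\nabla\chi|+|s|$, we have thus proved
\begin{equation}\label{small}
\mathfrak r:=\|b\|_{p'}+\langle\chi\Ec\rangle\lesssim A^4\e^c .
\end{equation}

\step3 Contraction of the cloud around a particle.\\
Let $1\le\ell\le L/C_0$ with $C_0$ large. Define
\[W_i=\sum_j\exp(-|x_{ij}|/\ell),\qquad(\Mc F)_i=\frac1{W_i}\sum_{j:\,|x_{ij}|\le\ell}F_j .\]
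The sum of $1/W_i$ over the centers in any ball of radius $\ell$ is $O(1)$. Therefore
\begin{equation}\label{avg}
\langle1/W\rangle\lesssim\ell^{-3},\qquad\|\Mc F\|_q\lesssim\|F\|_q\quad\text{for }1\le q\le\infty .
\end{equation}
Likewise, the sum of $1/\Nc_{\ell/2}(x_i)$ over any ball of radius $\ell/4$ is at most $1$, which implies $\sum_iW_i/\Nc_{\ell/2}(x_i)\lesssim N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{doubling}
\frac1N\sum_i\frac{\Nc_{\ell/2}(x_i)}{W_i}\gtrsim1 .
\end{equation}

For $j\ne i$ consider the vector field
\[Z^i_j=-\frac{\chi_i\chi_j}{W_i}\,\zeta\Big(\frac{|x_{ji}|}\ell\Big)\,x_{ji},\]
which moves the isolated neighbors of particle $i$ towards it. With $g(x)=-\Div(\zeta(|x|)x)$, set $\Theta_i=W_i^{-1}\sum_{j\ne i}g(x_{ji}/\ell)$, and note that $|\Theta_i|\lesssim1$. Since $\sum_{j\ne i}|\nabla_jW_i|\le W_i/\ell$, a direct computation gives
\[\Big|\sum_{j\ne i}\big(\nabla_j\cdot Z^i_j+Z_j^i\cdot s_j\big)-\Theta_i\Big|\lesssim\frac1{W_i}+\ell\big(b_i+(\Mc b)_i\big).\]
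We integrate by parts in each $x_j$, which the factor $\chi_j$ allows, and we use~\eqref{avg}. For all Lipschitz functions $\Psi_i$ we obtain
\begin{equation}\label{ibp}
\Big|\Big\langle\sum_{j\ne i}Z_j^i\cdot\nabla_j\Psi_i\Big\rangle+\langle\Psi\Theta\rangle\Big|\lesssim\langle|\Psi|/W\rangle+\ell\mathfrak r\|\Psi\|_p .
\end{equation}

First take $\Psi=\Theta$. We have $|Z_j^i|\le\ell/W_i$ and $\sum_{j\ne i}|\nabla_j\Theta_i|\lesssim1/\ell$. Hence
\[\langle\Theta^2\rangle\lesssim\ell^{-3}+\ell\mathfrak r .\]
Next take $\Psi_i=e\cdot V_i-\int f_t\,e\cdot V_1$, so that $\|\Psi\|_2=\sigma$ and $\|\Psi\|_p\le2A$. For $|x|\le\ell\le L/C_0$, homogeneity gives
\[-x\cdot\nabla(e\cdot G_Le)(x)=e\cdot G(x)e+O(\ell L^{-2})\ge\frac1{16\pi\ell}.\]
We combine this with Proposition~\ref{prop:sens}, with the inequality $\chi_i\chi_j\ge1-b_i-b_j$, and with~\eqref{avg} and~\eqref{doubling}. The result is
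\[\Big\langle\sum_{j\ne i}Z_j^i\cdot\nabla_j\Psi_i\Big\rangle\ge\frac1{C\ell}-C\ell^{-4}-C\ell\mathfrak r .\]
For $\ell$ larger than a constant, \eqref{ibp} therefore yields
\[\frac1\ell\lesssim\sigma\big(\ell^{-3/2}+(\ell\mathfrak r)^{1/2}\big)+A\ell\mathfrak r .\]
Choose $\ell=\min\{L/C_0,A\}$. By~\eqref{small}, we have $A\ell^4\mathfrak r\lesssim A^9\e^c$. This is small when $c_0$ is small compared to $c$ and $\e$ is small. We conclude that $\sigma^2\gtrsim\ell$. For such $c_0$ we also have $\Ic\lesssim A^8\e^c\le\e^{c_0}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $c_1=c_0^2/4$. In case~(i), Markov's inequality allows the choice $\e=3a^{c_0/2}$ in Theorem~\ref{th1}. For a steady state, $T$ can be taken arbitrarily large.

For~(ii), we first show that at each time
\begin{equation}\label{logn}
\int f_t\log n_1\lesssim1+H(f_t).
\end{equation}
Under the uniform law, a given list $(m_Q)_Q$ has probability at most $C^N\prod_Qm_Q^{-m_Q}$, and there are at most $4^N$ lists. By the entropy inequality, the expectation of $\sum_Qm_Q\log m_Q$ under $f_t$ is thus at most $N(H(f_t)+C)$. Moreover, for $x_i\in Q$ we have $\log n_i\le\log m_Q+n_i/m_Q$, and the last terms sum to $O(N)$. This proves~\eqref{logn}.

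We may assume $\Sigma_p\le T^{1/8}$, since otherwise there is nothing to prove. By~\eqref{rough} and~\eqref{logn},
\[\Pm[n_1>a^{-c_0}]\lesssim T^{5/4}|\log a|^{-1}\le T^{-3/4}.\]
Theorem~\ref{th1}(ii) now applies with $\e\simeq T^{-3/4}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sens}}

\step1 A formula for the derivative of the mobility.\\
The last integral in~\eqref{test} is a bounded linear form in $\D\psi|_{B_j}$. Hence there are symmetric matrix fields $\tau_l\in L^2(B_l)$, linear in $F$, such that
\begin{equation}\label{layer}
u_F=\sum_lG_L*\mathsf t_l,\qquad\mathsf t_l=F_l\mu_l+\Div\tau_l,\qquad\|\tau_l\|_{L^2}\lesssim\|\nabla u_F\|_{L^2(B_l^+)} .
\end{equation}
Move $x_j$ by a small vector $z$ to obtain a configuration $X'$, and translate $\mathsf t_j$ along with it. The resulting field $\sum_lG_L*\mathsf t_l$ still satisfies~\eqref{stokes} against test functions in $\Hc_{X'}$. Its projection onto $\Hc_{X'}$ is thus the true flow. Its energy is therefore at least $F\cdot M(X')F$, with equality at $z=0$. Both quantities are smooth in $z$, so their derivatives at $z=0$ agree.

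The self-energy of $\mathsf t_j$ is invariant under translation. Setting $u_F^{(j)}=\sum_{l\ne j}G_L*\mathsf t_l$, we deduce $\partial_{x_j^\alpha}(F\cdot MF)=2\mathsf t_j[\partial_\alpha u_F^{(j)}]$. From now on, let $\mathsf t,\tau,u$ correspond to $F=\ee$. Let $\mathsf t',\tau',u'$ correspond to a unit force $\xi$ acting on particle $i$ alone. By polarization,
\begin{equation}\label{HF}
\partial_{x_j^\alpha}(\xi\cdot V_i)=\mathsf t_j[\partial_\alpha u'^{(j)}]+\mathsf t_j'[\partial_\alpha u^{(j)}].
\end{equation}

\step2 Estimates, for $r_i,r_j\ge r$ and possibly $i=j$.\\
The field $u'$ is the projection of $u^\circ=G_L*(\xi\mu_i)$ onto $\Hc_X$. By Lemma~\ref{lem:rigid},
\[\|\nabla(u'-u^\circ)\|_{L^2}^2\lesssim\sum_l\|\D u^\circ\|_{L^2(B_l)}^2\lesssim\phi_i .\]
For the term $l=i$ we used that $\mu*G$ is constant on $B_a$. We also have $\sum_{l\ne i}\|\nabla u^\circ\|^2_{L^2(B_l^+)}\lesssim\phi_i$ and $\|\nabla u^\circ\|_{L^2}^2\lesssim1/a$. By~\eqref{layer},
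\[\sum_{l\ne i}\|\tau_l'\|_{L^2}^2\lesssim\phi_i,\qquad\max_l\|\tau'_l\|_{L^2}\lesssim a^{-1/2},\qquad\|\tau_j\|_{L^2}\lesssim d_j .\]
Since the balls are disjoint, comparison with an integral gives $\phi_i,\phi_j\lesssim r^{-3}$.

On $B_j$, the gradient of $G_L*\Div\tau_l'$ is $O(a^{3/2}\|\tau_l'\|_{L^2}|x_{jl}|^{-3})$ for $l\ne j$. One more derivative costs a factor $1/r$. The Cauchy--Schwarz inequality then gives, on $B_j$,
\[\big|\nabla u'^{(j)}-\mathbf1_{i\ne j}\nabla(G_L\xi)(x_{ji})\big|\lesssim(\phi_i\phi_j)^{1/2}+ar^{-3},\qquad|\nabla^2u'^{(j)}|\lesssim r^{-4}.\]
The field $u^{(j)}=u-G_L*\mathsf t_j$ solves the homogeneous Stokes equations in $B_{r/2}(x_j)$, the constant backflow being absorbed in the pressure. Its gradient has norm $O(d_j)$ in $L^2$ of that ball. By interior regularity, $|\nabla^2u^{(j)}|\lesssim r^{-5/2}d_j$ on $B_j$.

We insert these bounds into~\eqref{HF}, using $|(\Div\tau)[\psi]|\lesssim a^{3/2}\|\tau\|_{L^2}\sup_{B_j}|\nabla\psi|$. This gives
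\[\partial_{x_j^\alpha}(\xi\cdot V_i)=\mathbf1_{i\ne j}\,e\cdot\partial_\alpha G_L(x_{ji})\xi+\mathbf1_{i=j}\,\xi\cdot\mu_i[\partial_\alpha u^{(i)}]+O(\Ec_i+\Ec_j).\]
For $i\ne j$, take $\xi=e$. For $i=j$, take for $\xi$ the $\alpha$-th basis vector, sum over $\alpha$, and use $\Div u^{(i)}=0$.\qed

\subsection{Proof of Proposition~\ref{prop:hardy}}
For $z\in Q_L$ define
\[\beta_z=\zeta\Big(\frac1{C_1k}\sum_l\zeta\big(\tfrac{|x_l-z|}4\big)\Big)\prod_l\Big(1-\zeta\big(C_2k\big||x_l-z|-1\big|\big)\Big).\]
Where $\beta_z\ne0$, the ball $B_2(z)$ contains $O(k)$ centers, and no center is within $1/(2C_2k)$ of $\partial B_1(z)$. Choose first $C_1$ and then $C_2$ large. Then $n_i\le2k$ implies that $\beta_z=1$ for at least half of the points $z\in B_{1/2}(x_i)$.

Let $J$ be the set of indices with $x_i\in B_1(z)$, and let $\psi(x)=\frac12\log(r^2+|x|^2)+|x|$. Define
\[Z_i=\beta_z^2\,\mathbf1_{i\in J}\sum_{j\in J\setminus\{i\}}\nabla\psi(x_{ij}),\qquad S_z=\beta_z^2\sum_{i,j\in J,\ i\ne j}\frac1{r^2+|x_{ij}|^2}.\]
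The vector field $Z$ is smooth on $\Omega_0$. We claim that it does not decrease any distance $|x_{ij}|\le5a$. Where $\beta_z\ne0$, such a pair has both or neither of its indices in $J$. Suppose that both are in $J$. As $|x|$ is convex, it contributes at least $2\beta_z^2$ to $(Z_i-Z_j)\cdot x_{ij}/|x_{ij}|$. The logarithm has Hessian $O(r^{-2})$ and contributes $O(\beta_z^2akr^{-2})$. This proves the claim.

The forward flow $\Phi_\tau$ of $Z$ thus maps $\Omega_\delta$ into itself, so that
\[\int_{\Omega_\delta}f(\Phi_\tau)\det\nabla\Phi_\tau\le\int_{\Omega_\delta}f\qquad\text{for }\tau\ge0 .\]
Differentiating at $\tau=0$ yields $\E[\Div Z]\le-\E[Z\cdot s]$. For $|x|\le2$ we have $\triangle\psi\ge(r^2+|x|^2)^{-1}\gtrsim|\nabla\psi|^2$, and $|\nabla_i\beta_z|\lesssim k$ for $i\in J$. By the Cauchy--Schwarz inequality,
\[\E[S_z]\lesssim\E[kS_z]^{1/2}\,\E\Big[\sum_{i\in J}(k^2+|s_i|^2)\Big]^{1/2}.\]
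We absorb $\E[S_z]$ and integrate over $z$ to obtain $\int\E[S_z]\,dz\lesssim Nk^3(1+\Ic)$. Each $i$ with $r_i\le2r$ and $n_i\le2k$ contributes at least $r^{-2}/C$ to $\int S_z\,dz$. The conclusion follows.\qed

\section{Non-Brownian suspensions}\label{sec:NB}

\subsection{Structure of the proof}
We assume (NBr), with $a$ small and $L\ge1/a$. All expectations are now taken at a fixed time. Note that $n_i$ and $1/r_i$ are at most $\Lambda_i$, and that $\E\fint|\nabla u|^2=\langle e\cdot V\rangle\lesssim1/a$. By~\eqref{count},
\begin{equation}\label{count2}
\|\Nc_R(x_\cdot+z)\|_2+\Big(\E\fint_{Q_L}\Nc_R^3\Big)^{1/3}\lesssim R^3\qquad\text{for all }R\ge1\text{ and all }z .
\end{equation}

Let $s^h=\nabla\log f_t^h(Y)$. Gaussian integration by parts gives
\begin{equation}\label{score}
s_i^h=-h^{-2}\,\E[\eta_i\,|\,Y],\qquad\text{hence}\quad\|hs^h\|_q\lesssim_q1\quad\text{for all }q<\infty .
\end{equation}
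We recall that $H(f^h_t)$ and $I(f^h_t)$ are non-increasing in $h$, and that they satisfy de Bruijn's identity $\partial_hH(f^h_t)=-hI(f^h_t)$.

\begin{prop}[Approximate Liouville theorem]\label{prop:liou}
There are $c_2>0$ and $\vartheta\in(0,\frac12]$, depending only on $p$, such that for all $h\in[a^{2c_2},a^{c_2}]$ and $t\in[0,T]$,
\[\Big|\frac d{dt}H(f_t^h)\Big|\lesssim\big(h^2I(f^h_t)\big)^\vartheta+a^{c_2}.\]
\end{prop}

We also need to know that the particles usually act as point forces. For $4\le R\le L/10$, we call a point $z$ \emph{$R$-good} if the following three conditions hold: the ball $B_{2R}(z)$ contains at most $a^{-1/10}$ centers; all of these have $r_j\ge a^{1/10}$; and $\|\nabla u\|_{L^2(B_{3R}(z))}\le1/a$.

\begin{lem}\label{lem:good}
Let $z$ be either $x_1$ or an independent uniform point. Then $z$ is $R$-good except with probability $O(R^3a^{1/10})$. If $z$ is $R$-good and $\psi\in\Hc$ is supported in $B_{3R/2}(z)$, then
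\[\Big|\int\nabla u:\nabla\psi-\sum_je\cdot\psi(x_j)\Big|\lesssim a^{2/5}\max_j\|\nabla\psi\|_{L^\infty(B_j)} .\]
\end{lem}

\begin{proof}
We treat $z=x_1$, the other case being simpler. By~\eqref{count2} and Markov's inequality, the first condition fails with probability $O(R^3a^{1/10})$. By symmetry, the second fails with probability at most
\[\E\big[\Nc_{2R}(x_1)\mathbf1_{r_1<a^{1/10}}\big]\lesssim R^3a^{1/10}.\]
By the Cauchy--Schwarz inequality and~\eqref{count2}, we have $\E\|\nabla u\|_{L^2(B_{3R}(x_1))}\lesssim(R^3/a)^{1/2}$, which controls the third. For the last assertion, apply~\eqref{test} with $\delta=1$. Each particle contributes an error $O(a^{-1}a^{3/2}+a)\|\nabla\psi\|_{L^\infty(B_j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
\step1 The entropy stays small.\\
The uniform measure of $\Omega_0$ is at least $(1-Ca^3)^N$, so $H(f_0^h)\lesssim a^3$. By Proposition~\ref{prop:liou} and~\eqref{score}, we get $H(f_t^h)\lesssim T$ for $h=a^{2c_2}$. De Bruijn's identity then gives
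\[\int_{a^{2c_2}}^{a^{c_2}}\Big(\fint_0^Th^2I(f_t^h)\,dt\Big)\frac{dh}h\lesssim T .\]
Hence, for some $h$ in this range, the inner average is $O(T/|\log a|)$. We apply Proposition~\ref{prop:liou} again with this $h$, and use Jensen's inequality and monotonicity in~$h$. For $T\le|\log a|^{\vartheta/4}$, we obtain
\begin{equation}\label{Hsmall}
\sup_{t\le T}\,\sup_{h\ge a^{c_2}}H(f_t^h)\lesssim T\Big(\frac T{|\log a|}\Big)^\vartheta+Ta^{c_2}\lesssim|\log a|^{-\vartheta/2}.
\end{equation}

\step2 The fluid velocity is large.\\
Fix $t$, and set $\ell=|\log a|^{\vartheta/128}$ and $h=\ell^{-20}$. De Bruijn's identity on $[h/2,h]$ and~\eqref{Hsmall} give $\|s^h\|_2\lesssim\ell^{-12}$. Let $\sigma_f^2=\E\fint|u|^2$. We show that $\sigma_f^2\gtrsim\ell$, and we may assume $\sigma_f\le\ell$.

Fix a divergence-free field $\psi\in C^\infty_c(B_1)^3$ with $e\cdot\psi\not\equiv0$, and let $\varphi=e\cdot\psi(\cdot/\ell)$. Let $z$ be an independent uniform point, which we now include in the expectation. Define
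\[\Xi=\sum_i\varphi(y_i-z),\qquad\Xi'=\sum_i\triangle\varphi(y_i-z),\qquad S=\sum_i|\nabla\varphi(y_i-z)|^2 .\]
We have $\E[S]\simeq\ell$. By~\eqref{count2}, the three variables are $O(\ell^3)$ in $L^2$. Let $\Gamma(x)=\ell^{10}\tanh(\ell^{-10}x)$. Integration by parts with respect to $Y$ gives
\[\big|\E[\Gamma'(\Xi)S+\Gamma(\Xi)\Xi']\big|=\Big|\E\Big[\Gamma(\Xi)\sum_i\nabla\varphi(y_i-z)\cdot s_i^h\Big]\Big|\lesssim\ell^{12}\|s^h\|_2\lesssim1 .\]
As $0\le1-\Gamma'(x)\le\ell^{-10}|x|$, we deduce $\ell\lesssim1+|\E[\Gamma(\Xi)\Xi']|$.

Now let $\psi_z=\psi((\cdot-z)/\ell)$, and set
\[P=\int\nabla u:\nabla\psi_z,\qquad P'=\int\nabla u:\nabla\triangle\psi_z .\]
Moving the derivatives onto $\psi_z$ shows that $\|P\|_{L^2}\lesssim\ell\sigma_f$ and $\|P'\|_{L^2}\lesssim\sigma_f/\ell$. We replace $y_i$ by $x_i$ in $\Xi$ and $\Xi'$, and apply Lemma~\ref{lem:good} with $R=\ell$. On the exceptional event we use the bounds in $L^2$. This gives
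\[\|\Xi-P\|_{L^1}+\|\Xi'-P'\|_{L^1}\lesssim\ell^2h+\ell^5a^{1/20}\lesssim\ell^{-18}.\]
The function $\Gamma$ is $1$-Lipschitz and bounded by $\ell^{10}$. Therefore
\[|\E[\Gamma(\Xi)\Xi']|\lesssim\|P\|_{L^2}\|P'\|_{L^2}+1\lesssim\sigma_f^2+1 .\]
Hence $\sigma_f^2\gtrsim\ell$. Together with~\eqref{Hsmall}, this proves the theorem for $c_0$ small enough.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:liou}}
For fixed $N$ and $a$, the field $V$ is bounded and $f_t^h$ is smooth and positive. Since $\E[s_i^h]=0$, we find
\begin{equation}\label{dH}
\frac d{dt}H(f_t^h)=\langle s^h\cdot U(X)\rangle .
\end{equation}
We shall compare $U(X)$ with the velocity of point particles located at $Y$. Set
\[w_\varrho=\mu*\theta_\varrho*u,\qquad g_i^\varrho(X)=\sum_{j\ne i}G^\varrho(x_{ij})e .\]
Define $q_1\in(1,\frac43)$ by $\frac1{q_1}=\frac34+\frac1{2p}$, and note that $q_1<\frac p2$. Fix $q=\frac12(1+q_1)$.

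\step1 Renormalized energy.\\
For $r_i\ge16a$, let $v_i=(\mu*G^{r_i/4})(\cdot-x_i)e$, and let $v_i=0$ otherwise. The supports of these fields are disjoint, and that of $v_i$ meets no particle other than $B_i$. A nonzero $v_i$ equals $V_Se$ on $B_i$, so $v=\sum_iv_i\in\Hc_X$. For such $i$, \eqref{stokes} and~\eqref{mean} give
\[\int\nabla u:\nabla v_i=V_S,\qquad\int|\nabla v_i|^2=V_S+O(1/r_i),\qquad\int|v_i|^2\lesssim1 .\]
For the other indices, $V_S\lesssim1/r_i$. Expanding the square, we get
\[\int|\nabla(u-v)|^2\le\sum_i\Big(e\cdot V_i-V_S+\frac C{r_i}\Big).\]
Assumption (NBr) thus yields
\begin{equation}\label{energy}
\E\fint_{Q_L}\big(|\nabla(u-v)|^2+|v|^2\big)\lesssim1 .
\end{equation}

Set $\mathfrak e(x)=\|\nabla(u-v)\|_{L^2(B_2(x))}+\|v\|_{L^2(B_2(x))}$, so that $|\nabla w_1|\lesssim\mathfrak e$. By H\"older's inequality, \eqref{count2}, and~\eqref{energy},
\begin{equation}\label{palm}
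\|\mathfrak e(x_\cdot+z)\|_{4/3}\lesssim1\qquad\text{for all }z .
\end{equation}
We claim that every particle, even one in a lubricated cluster, satisfies
\begin{equation}\label{crude}
|U_i-w_1(x_i)|\lesssim r_i^{-1/2}\mathfrak e(x_i)+r_i^{-1}.
\end{equation}
Suppose first that $r_i\ge16a$, and let $\varrho=r_i/4$. Then~\eqref{stokes} and~\eqref{mean} give exactly $U_i=w_\varrho(x_i)$. We split $u=(u-v)+v$ in $w_\varrho-w_1$. For the first part we use~\eqref{mean} and $\|\nabla(G^1-G^\varrho)\|_{L^2}\lesssim\varrho^{-1/2}$. For the second we use $\|v_i\|_{L^1}\lesssim\varrho^2$. Suppose next that $r_i<16a$. Then $v=0$ on $B_i$, so $V_i=\mu*(u-v)(x_i)$, and we use~\eqref{mean} with $\|\nabla\mu*G^1\|_{L^2}\lesssim a^{-1/2}$. This proves~\eqref{crude}. By~\eqref{palm}, its right-hand side is bounded in $\|\cdot\|_{q_1}$.

\step2 Reduction to point particles.\\
Let $R=a^{-c_3}$ with $c_3$ small, and let $\Psi=G^R-G^1$. This kernel is smooth, vanishes near the origin, and satisfies $|\nabla^m\Psi|\lesssim(1+|x|)^{-1-m}\mathbf1_{|x|\le R}$. Define
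\[\rho_i=\Big(U_i-w_1(x_i)-g_i^1(X)\Big)+\Big((w_1-w_R)(y_i)-\sum_j\Psi(y_i-x_j)e\Big).\]
Suppose that $x_i$ is $R$-good and that $|\eta_i|\le1$. We apply Lemma~\ref{lem:good} to the fields $(\mu*G^1)(\cdot-x_i)\xi$ and $(\mu*\Psi)(\cdot-y_i)\xi$. Their gradients are $O(a^{-1/5})$ on all particles, the first one being constant on $B_i$. With~\eqref{mean}, we obtain $|\rho_i|\lesssim a^{1/5}$.

In general, \eqref{mean} gives $|(w_1-w_R)(y)|\lesssim\int_{B_{2R}(y)}\mathfrak e$. Together with~\eqref{count2}, \eqref{palm}, and~\eqref{crude}, this shows $\|\rho\|_{q_1}\lesssim R^3$. By H\"older's inequality, for $c_3$ small enough,
\begin{equation}\label{rho}
\|\rho\|_q\lesssim a^{1/5}+R^3\big(R^3a^{1/10}+\Pm[|\eta_1|>1]\big)^{\frac1q-\frac1{q_1}}\lesssim a^{c_3}.
\end{equation}
We now have the decomposition
\begin{equation}\label{decomp}
U_i(X)=g_i^R(Y)+w_R(y_i)+\mathcal C_i+\rho_i,
\end{equation}
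in terms of the commutator
\[\mathcal C_i=\big(g_i^1(X)-g_i^1(Y)\big)+\big(w_1(x_i)-w_1(y_i)\big)+\sum_j\big(\Psi(y_i-x_j)-\Psi(y_i-y_j)\big)e .\]
The field $g_i^R(Y)$ is integrable and divergence-free in $y_i$. Hence
\begin{equation}\label{zero}
\langle s^h\cdot g^R(Y)\rangle=0 .
\end{equation}

\step3 The commutator satisfies $\|\mathcal C\|_q\lesssim h$.\\
We treat its three terms in turn. For the first, distinguishing between $|x|\le h$ and $|x|>h$ and using $q<3$, we find
\[\E\big[|G^1(x+\eta_i-\eta_j)-G^1(x)|^q\big]^{1/q}\lesssim h|x|^{-2}\exp(-|x|).\]
Conditionally on $X$, the first term is therefore $O(h\Lambda_i^2)$ in $L^q$, and we recall that $2q<p$.

The second term is at most $C|\eta_i|\int_0^1\mathfrak e(x_i+\tau\eta_i)\,d\tau$. It is $O(h)$ by~\eqref{palm}, since $\eta$ is independent of $X$.

In the third term, the summand $j=i$ is $O(|\eta_i|)$. Conditionally on $X$ and $\eta_i$, the other summands are independent. With $z_j=y_i-x_j$, their means are
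\[O\big(h^2(1+|z_j|)^{-3}(1+|z_j|/R)^{-1}\big),\]
because $\eta_j$ is centered, and their variances are $O(h^2(1+|z_j|)^{-4})$. We sum over dyadic shells using~\eqref{count2}. The third term is thus $O(h+h^2\log R)=O(h)$ in $\|\cdot\|_2$.

\step4 The large-scale flow.\\
The field $w_R$ may be large, and it may depend on $X$ in a complicated way. We only use that it is smooth and divergence-free. For $\omega\in\frac{2\pi}L\mathbb Z^3\setminus\{0\}$, let $\Pi_\omega$ be the projection onto $\omega^\perp$, and set
\[\nu_\omega=\sum_j\Pi_\omega s_j^h\exp(\mathrm i\omega\cdot y_j).\]
Conditionally on $X$, the vectors $\eta_j\exp(\mathrm i\omega\cdot y_j)$ are independent, and their means are parallel to $\omega$. By~\eqref{score} and Jensen's inequality, $\E|\nu_\omega|^2\le2N/h^2$.

Write $u=\sum_{\omega\ne0}\hat u_\omega\exp(\mathrm i\omega\cdot x)$, where $\hat u_\omega\perp\omega$. By~\eqref{energy}, we have $\E\sum_\omega(1\wedge|\omega|^2)|\hat u_\omega|^2\lesssim1$. The Cauchy--Schwarz inequality then gives
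\begin{equation}\label{far}
|\langle s^h\cdot w_R(y_\cdot)\rangle|\le\frac1N\E\sum_{\omega\ne0}|\hat\theta(R\omega)||\hat u_\omega||\nu_\omega|\lesssim\frac1h\Big(\frac1{L^3}\sum_{\omega\ne0}\frac{|\hat\theta(R\omega)|^2}{1\wedge|\omega|^2}\Big)^{\frac12}\lesssim\frac1{h\sqrt R}.
\end{equation}

\step5 Conclusion.\\
We insert~\eqref{decomp} into~\eqref{dH}, and use~\eqref{score}, \eqref{rho}, \eqref{zero}, \eqref{far}, and Step~3. This gives
\[\Big|\frac d{dt}H(f_t^h)\Big|\lesssim\|hs^h\|_{q'}+h^{-1}a^{c_3/2}.\]
With $c_2=c_3/6$, the last term is at most $a^{c_2}$. Finally, interpolating between $\|\cdot\|_2$ and $\|\cdot\|_{2q'}$ and using~\eqref{score}, we get $\|hs^h\|_{q'}\lesssim(h^2I(f_t^h))^\vartheta$ for some $\vartheta\in(0,\frac12]$.\qed

\end{document}
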